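# Sharp decay, nonlinear stability and exact Turing thresholds for reaction–subdiffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=D\,\mathfrak D^{1-\gamma}\Delta u+F(u)$ near an equilibrium. Yang and Rademacher proved that, for two species and rational $\gamma$, each stable Fourier mode of the linearisation decays like $t^{\gamma-2}$. We treat the nonlinear equation in physical space, for every $\gamma\in(0,1)$, any number of species and any dimension. The sharp uniform decay rate is $t^{-1}$. A small solution decays like $t^{-1-\alpha(1-\gamma)/2}$, $0<\alpha<2$, if and only if its initial value has Besov regularity $\alpha$. For two species we obtain a necessary and sufficient condition for nonlinear stability in Sobolev spaces. At the threshold itself the equilibrium is stable for every nonlinearity, with sharp rate $t^{-1/2}$. For the two-species creation–annihilation model we rule out oscillatory diffusion-driven instabilities, which gives its exact threshold.

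## 1. Introduction

Let $0<\gamma<1$, and let
$$\mathfrak D^{1-\gamma}f(t)=\frac{d}{dt}\int_0^t\frac{(t-\tau)^{\gamma-1}}{\Gamma(\gamma)}f(\tau)\,d\tau .$$
Let $D=\operatorname{diag}(d_1,\dots,d_N)$ with $d_i>0$. Let $F\in C^\infty(\mathbb R^N,\mathbb R^N)$ with $F(0)=0$, and put $A=F'(0)$. On $\mathbb R^n$ we consider the source–sink model of Henry and Wearne [HW],
$$\partial_tu=D\,\mathfrak D^{1-\gamma}\Delta u+F(u),\qquad u(0)=u_0, \tag{A}$$
and the creation–annihilation model of Langlands, Henry and Wearne [LHW],
$$\partial_tu=De^{At}\,\mathfrak D^{1-\gamma}\big(e^{-At}\Delta u\big)+Au. \tag{B}$$

### Previous results

The strongest stability results I know for these systems are those of Yang and Rademacher [YR]; see also the survey [A+]. They concern the linear equations with $N\le2$ and $n=1$.

* **Fourier modes.** For rational $\gamma$ and stable spectrum, each nonzero Fourier mode of linearised (A) equals $Ct^{\gamma-2}+o(t^{\gamma-2})$ with explicit $C$ [YR, Theorem 4.3]. This refines [HW, NN2]. Theorem 5.4 of [YR] is the analogue for (B). Irrational $\gamma$, estimates in physical space and the nonlinear problem are left open there.
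* **Threshold for (A).** For $D=\operatorname{diag}(1,d)$, Nec and Nepomnyashchy [NN1] found a value $d^\infty$, below the classical Turing threshold, above which large wavenumbers are unstable. Theorem 4.18 of [YR] contains this, and proves stability at all wavenumbers when $\gamma$ is sufficiently close to $1$, depending on $d$.
* **Threshold for (B).** Theorem 5.10 of [YR] finds the threshold for spectrum near the origin. Remark 5.11 there notes that oscillatory instabilities may be missed unless $\gamma$ is close to $1$.

A linearisation principle is known for the different equation $\partial_t^\gamma u=D\Delta u+F(u)$ [VZ, ACK]. Its Duhamel kernel is integrable in time, and we show that the kernel of (A) is not. For scalar equations with memory in the diffusion term only, see [AS] for well-posedness and [KLT] for stability of a Rayleigh–Stokes model.

### What is new

For (A) we settle the three problems left open in [YR], with sharp rates (Theorems 1–3). For two species we determine the exact thresholds of both models for every $\gamma$ (Theorems 4 and 5). The threshold values are those of [NN1, YR]. What is new is the proof that no instability occurs earlier, and the behaviour of (A) at its threshold.

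Theorem 1 uses the contour method that is standard for fractional ODEs of arbitrary real order [BK, DTT]. The main contributions are Theorems 2–4 and Theorem 5(3).

## 2. Results

Put $\delta=1-\gamma$ and $\phi=\pi\delta/2$. Write $\Sigma_\theta=\{s\neq0:|\arg s|\le\theta\}$. All powers are principal. Define
$$p(s,z)=\det(s-A+zD),\qquad R_k(s)=(s-A+ks^\delta D)^{-1}.$$
Let $S_k(t)$ be the inverse Laplace transform of $R_k$. It propagates the Fourier modes of linearised (A) with $|\xi|^2=k$. The solution operator $S(t)$ has symbol $S_{|\xi|^2}(t)$. For invertible $A$ put
$$E=\frac{1-\gamma}{\Gamma(\gamma)}A^{-1}DA^{-1}.$$

**Theorem 1 (Fourier modes).** *Let $A$ be invertible and $k>0$. Then $R_k$ has finitely many poles $s_j$ in $\operatorname{Re}s\ge0$, and as $t\to\infty$,*
$$S_k(t)=\sum_j\operatorname*{Res}_{s=s_j}e^{st}R_k(s)+kE\,t^{\gamma-2}+O(t^{2\gamma-3}).$$

Consider the condition
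$$p(s,ks^\delta)\ne0\qquad\text{for all }\operatorname{Re}s\ge0,\ k\ge0. \tag{S}$$
It implies that $A$ is Hurwitz, meaning that its eigenvalues have negative real parts. We call (A)

* **strictly stable** if (S) holds and $p(0,\cdot)$ has no zero in $\Sigma_\phi$;
* **critical** if (S) holds, $p(0,\cdot)$ has zeros in $\Sigma_\phi$, and each such zero $z_j$ is simple, lies on $\partial\Sigma_\phi$, and satisfies
$$\operatorname{Re}\beta_j>0,\qquad\text{where }\beta_j=-\frac{p_s(0,z_j)}{z_j\,p_z(0,z_j)};$$
* **spectrally unstable** if $p(s,ks^\delta)=0$ for some $\operatorname{Re}s>0$ and $k\ge0$.

Let $X$ be $L^r$ ($1\le r<\infty$), $H^m$ ($m\in\mathbb N_0$), or the space $BUC$ of bounded uniformly continuous functions. Functions are defined on $\mathbb R^n$ and have $N$ components. Put $L=-\Delta$, with $\operatorname{dom}L=\{v\in X:\Delta v\in X\}$. For $0<\alpha<2$ define the Besov space
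$$B^\alpha=\Big\{v\in X:\ \sup_{y\ne0}|y|^{-\alpha}\|\Theta_yv\|<\infty\Big\},\qquad \Theta_yv=v(\cdot+y)-2v+v(\cdot-y).$$
For $X=BUC$ this is the Hölder–Zygmund class of order $\alpha$.

**Theorem 2 (linear decay).** *If (A) is strictly stable, the following hold as $t\to\infty$.*

1. *$\|S(t)\|\asymp t^{-1}$.*
2. *For $0<\alpha<2$, $\|S(t)v\|=O(t^{-1-\alpha\delta/2})$ if and only if $v\in B^\alpha$.*
3. *If $v\in\operatorname{dom}L$, then $t^{2-\gamma}S(t)v\to ELv$. If $v\in X$ and $\|S(t)v\|=o(t^{\gamma-2})$, then $v$ is constant.*

*If (A) is critical and $X=H^m$, then*

4. *$\|S(t)\|\asymp t^{-1/2}$ as $t\to\infty$, and $\int_0^\infty\|S(t)v\|^2dt\le C\|v\|^2$ for all $v\in X$.*

Put $G(u)=F(u)-Au$. A *solution* of (A) is a continuous $X$-valued solution of Duhamel's formula
$$u(t)=S(t)u_0+\int_0^tS(t-\tau)G(u(\tau))\,d\tau. \tag{1}$$

**Theorem 3 (nonlinear equation).** *Let $X=BUC$, or $X=H^m$ with $m>n/2$.*

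1. *Let (A) be strictly stable and $\|u_0\|$ small. Then $u$ is global and $\|u(t)\|\le C\|u_0\|(1+t)^{-1}$. Moreover:*
   * *for $0<\alpha<2$, $\|u(t)\|=O(t^{-1-\alpha\delta/2})$ if and only if $u_0\in B^\alpha$;*
   * *$\|u(t)\|=o(t^{\gamma-2})$ only if $u_0$ is constant;*
   * *if the derivatives of $u_0$ up to order two lie in $X$, then*
   $$t^{2-\gamma}u(t)\to -E\,\Delta\Big(u_0+\int_0^\infty G(u(\tau))\,d\tau\Big)\quad\text{in }X.$$
2. *Let (A) be critical, $X=H^m$, and $\|u_0\|$ small. Then $u$ is global and $\|u(t)\|\le C\|u_0\|(1+t)^{-1/2}$.*
3. *Let (A) be spectrally unstable. Then there are $\eta_0>0$ and arbitrarily small $u_0$ such that $\|u(t)\|\ge\eta_0$ for some $t$.*

The uniform rates in parts 1 and 2 are optimal. Letting $u_0\to0$ in a better bound would contradict Theorem 2.

For $N=2$ and a real matrix $M$ with $\det M>0$, put
$$\kappa(M)=\frac{d_2M_{11}+d_1M_{22}}{2\sqrt{d_1d_2\det M}}.$$
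The classical Turing threshold is $\kappa(A)=1$.

**Theorem 4 (exact threshold for (A)).** *Let $N=2$ and let $A$ be Hurwitz. Then (A) is strictly stable, critical or spectrally unstable according as $\kappa(A)$ is less than, equal to or greater than $\sin(\pi\gamma/2)$. In particular, $u=0$ is Lyapunov stable for (A) in $H^m$, $m>n/2$, if and only if*
$$d_2A_{11}+d_1A_{22}\le 2\sin\Big(\frac{\pi\gamma}2\Big)\sqrt{d_1d_2\det A},$$
*and it is then asymptotically stable.*

For $N\ge3$ there are borderline cases outside our three classes, and we do not treat them. We also make no claim about the critical case in $BUC$.

For (B), let $a_*$ be the largest real part of an eigenvalue of $A$. Put
$$B(s)=(s-A)^\gamma,\qquad q(s,k)=\det(B(s)+kD),$$
$$\lambda=\sup\big(\{a_*\}\cup\{\operatorname{Re}s:\ \operatorname{Re}s>a_*,\ q(s,k)=0\text{ for some }k\ge0\}\big).$$
The solution operator $T(t)$ of (B) has symbol $T_{|\xi|^2}(t)$, where $T_k$ has Laplace transform
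$$\widetilde T_k(s)=(s-A)^{\gamma-1}(B(s)+kD)^{-1}.$$

**Theorem 5 (model (B)).**

1. *On each space $X$, $\limsup_{t\to\infty}t^{-1}\log\|T(t)\|=\lambda$.*
2. *Fix $k>0$. Suppose each eigenvalue $\mu$ of $A$ with $\operatorname{Re}\mu=a_*$ is semisimple, with spectral projection $\Pi_\mu$, and that $q(\mu,k)\ne0$, where $B(\mu)$ is defined by continuity. Then $\widetilde T_k$ has finitely many poles $s_j$ in $\operatorname{Re}s\ge a_*$, and*
$$T_k(t)=\sum_j\operatorname*{Res}_{s=s_j}e^{st}\widetilde T_k(s)+\frac{t^{-\gamma}}{\Gamma(1-\gamma)}\sum_{\operatorname{Re}\mu=a_*}e^{\mu t}\,\Pi_\mu(B(\mu)+kD)^{-1}+o(t^{-\gamma}e^{a_*t}).$$
3. *Let $N=2$. For every $k\ge0$, all zeros of $q(\cdot,k)$ in $\operatorname{Re}s>a_*$ are real. If $A$ is Hurwitz, then*
$$\operatorname{sgn}\lambda=\operatorname{sgn}\big(\kappa(-(-A)^\gamma)-1\big).$$

## 3. The solution operator and the proof of Theorem 1

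**Lemma 6.** *Let $\mathcal K$ be a compact set of complex matrices with no eigenvalue in $(-\infty,0]$. Then $M+rL:\operatorname{dom}L\to X$ is invertible, and $\|(M+rL)^{-1}\|_{X\to X}\le C$ uniformly for $M\in\mathcal K$ and $r>0$.*

*Proof.* The symbol $f(\xi)=(M+|\xi|^2)^{-1}$ satisfies $|\partial^af(\xi)|\le C_a(1+|\xi|)^{-2-|a|}$ uniformly on $\mathcal K$. In a smooth dyadic decomposition, its $j$th piece ($j\ge0$) is therefore the Fourier transform of a function of $L^1$ norm at most $C4^{-j}$. So $f$ is the Fourier transform of a kernel with uniformly bounded $L^1$ norm. The dilation $\xi\mapsto\sqrt r\,\xi$ preserves this norm. ∎

For $s=\rho e^{i\psi}$ with $|\psi|\le3\pi/4$ we have
$$s-A+s^\delta DL=(1+\rho)e^{i\delta\psi}D\Big(M(\rho,\psi)+\frac{\rho^\delta}{1+\rho}L\Big),\qquad M(\rho,\psi)=\frac{e^{-i\delta\psi}D^{-1}(s-A)}{1+\rho}. \tag{2}$$
The matrix $M$ extends continuously to $\rho\in[0,\infty]$, with $M(\infty,\psi)=e^{i\gamma\psi}D^{-1}$. By Lemma 6 there is $\rho_0$ such that
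$$R(s)=(s-A+s^\delta DL)^{-1}$$
is holomorphic and $O(1/|s|)$ on $\Sigma_{3\pi/4}\cap\{|s|\ge\rho_0\}$. The same holds for $R_k(s)$, uniformly in $k\ge0$.

As usual for parabolic Volterra equations [P], we obtain $S$ from
$$S(t)=\frac1{2\pi i}\int e^{st}R(s)\,ds,$$
integrating upwards along the boundary of $\Sigma_{3\pi/4}\cap\{|s|\ge\max(\rho_0,1/t)\}$. Then $\|S(t)\|\le Ce^{\rho_0t}$, and $S$ has Laplace transform $R$. For $v$ in the dense set $\operatorname{dom}L$ we have $R(s)v-v/s=O(|s|^{-1-\gamma})$. Hence $S$ is strongly continuous on $[0,\infty)$ with $S(0)=I$.

Testing on wave packets gives
$$\sup_{k\ge0}|S_k(t)|\le\|S(t)\|, \tag{3}$$
with equality on $H^m$ by Plancherel's theorem.

For $\pi/2<\theta<\pi$, let $\Gamma_\theta$ be $\partial\Sigma_\theta$ oriented upwards. We use Hankel's formula and the corresponding bound:
$$\frac1{2\pi i}\int_{\Gamma_\theta}e^{st}s^a\,ds=\frac{t^{-1-a}}{\Gamma(-a)},\qquad \int_{\Gamma_\theta}|e^{st}||s|^a|ds|\le Ct^{-1-a}\qquad(a>-1). \tag{4}$$

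**Proof of Theorem 1.** The function $p(s,ks^\delta)$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. It tends to $\det(-A)\neq0$ at $0$ and is asymptotic to $s^N$ at infinity. So it has finitely many zeros in $\Sigma_{3\pi/4}$, whether or not $\gamma$ is rational.

Choose $\theta\in(\pi/2,3\pi/4)$ so that no zero has $\pi/2<|\arg s|\le\theta$. Moving the contour to $\Gamma_\theta$ produces the stated residues. On $\Gamma_\theta$,
$$R_k(s)=-A^{-1}-sA^{-2}-ks^\delta A^{-1}DA^{-1}+O(|s|^{2\delta}+|s|^2).$$
Apply (4). The first two terms contribute nothing, and $-1/\Gamma(-\delta)=\delta/\Gamma(\gamma)$. ∎

## 4. Proof of Theorem 2

### The strictly stable case

Let $|\psi|\le\pi/2$. The matrix $M(\rho,\psi)$ has no eigenvalue in $(-\infty,0]$. For $0<\rho<\infty$ this follows from (S). For $\rho=0$ it follows from the condition on $p(0,\cdot)$ and $\det A\ne0$. For $\rho=\infty$ it is clear.

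By compactness of $[0,\infty]$, the same holds for $|\psi|\le\theta$ with some $\theta\in(\pi/2,3\pi/4)$. By Lemma 6 and (2), $R$ and all the $R_k$ are holomorphic and uniformly bounded on $\Sigma_\theta$. Integrating along $\Gamma_\theta$ gives
$$\|S(t)\|\le C(1+t)^{-1},\qquad \|S'(t)\|\le Ct^{-2}. \tag{5}$$

*Part 1.* On $\Sigma_\theta$ we have $R_0(s)=-A^{-1}+O(|s|)$ and
$$R_k=R_0-ks^\delta R_0DR_0+k^2s^{2\delta}R_0DR_kDR_0.$$
By (4), uniformly in $k$,
$$|S_k(t)-e^{tA}-kEt^{-1-\delta}|\le C\big(kt^{-2-\delta}+k^2t^{-1-2\delta}\big).$$
Take $k=\eta t^\delta$ with $\eta>0$ small and fixed. Then (3) gives $\|S(t)\|\ge c/t$ for large $t$.

*Parts 2 and 3.* For $v\in\operatorname{dom}L$,
$$R(s)v=R_0(s)v-s^\delta R(s)DR_0(s)Lv. \tag{6}$$
By density and boundedness, $R(s)\to-A^{-1}$ strongly on $X$ as $s\to0$ in $\Sigma_\theta$. Substituting $s=\zeta/t$, we also get from (6)
$$t^{1+\delta}\big(S(t)-e^{tA}\big)v=-\frac1{2\pi i}\int_{\Gamma_\theta}e^\zeta\zeta^\delta R(\zeta/t)DR_0(\zeta/t)Lv\,d\zeta.$$
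The right side has norm at most $C\|Lv\|$, and it tends to $ELv$ by dominated convergence. This proves the limit in part 3. Together with (5) it gives, for all $v\in X$,
$$\|(S(t)-e^{tA})v\|\le Ct^{-1}K(t^{-\delta},v),\qquad K(h,v)=\inf_{w\in\operatorname{dom}L}\big(\|v-w\|+h\|Lw\|\big). \tag{7}$$

We use the classical fact that, for $0<\alpha<2$,
$$v\in B^\alpha\iff K(h,v)=O(h^{\alpha/2})\ \text{ as }h\to0. \tag{8}$$
For "$\Rightarrow$", take $w=\chi*v$, where $\chi$ is an even mollifier of width $\sqrt h$. Then $w-v=\frac12\int\chi(y)\Theta_yv\,dy$ and $\Delta w=\frac12\int\Delta\chi(y)\Theta_yv\,dy$. For "$\Leftarrow$", the Littlewood–Paley pieces $v_j$ of $v$ satisfy $\|v_j\|\le CK(4^{-j},v)$ for $j\ge1$. Sum the bounds $\|\Theta_yv_j\|\le C\min(1,4^j|y|^2)\|v_j\|$ over $j\ge0$.

The "if" statement of part 2 follows from (7) and (8).

Conversely, suppose $\|S(t)v\|=O(t^{-1-\ell})$ with $0<\ell\le\delta$. Then
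$$\int_0^\infty S(t)v\,dt=\lim_{s\downarrow0}R(s)v=-A^{-1}v.$$
Put $w_s=-AR(s)v\in\operatorname{dom}L$. Since $\ell<1$, as $s\downarrow0$ we have
$$v-w_s=-A\int_0^\infty(1-e^{-st})S(t)v\,dt=O(s^\ell),$$
$$s^\delta DLR(s)v=v-w_s-sR(s)v=O(s^\ell).$$
Thus $K(s^\delta,v)=O(s^\ell)$. Taking $\ell=\alpha\delta/2$ and using (8) completes part 2.

If $\|S(t)v\|=o(t^{-1-\delta})$, the last two displays hold with $o(s^\delta)$. Then $w_s\to v$ and $Lw_s\to0$. So $\Delta v=0$, and $v$ is constant by Liouville's theorem.

### The critical case

Choose $\theta\in(\pi/2,3\pi/4)$ so that the $z_j$ are the only zeros of $p(0,\cdot)$ in $\Sigma_{\delta\theta}$. Write $z_j^{1/\delta}=i\omega_j$. The $\omega_j$ are real, nonzero and distinct.

*Large $k$.* Put $\varepsilon=k^{-1/\delta}$ and $z=ks^\delta$, so that $s=\varepsilon z^{1/\delta}$. For $s\in\Sigma_\theta$, the arguments of $s$ and $z$ differ by less than $3\pi/4$. Hence $|s+d_iz|\ge c(|s|+|z|)$. So there is $Z>\max_j|z_j|$, independent of $k$, such that $|R_k(s)|\le1$ whenever $|z|\ge Z$.

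On $\overline{\Sigma_{\delta\theta}}\cap\{|z|\le Z\}$, the function $p(\varepsilon z^{1/\delta},z)$ converges uniformly to $p(0,z)$ as $\varepsilon\to0$. Hence, for some $k_0$, the matrices $R_k$ with $k\ge k_0$ are uniformly bounded on $\Gamma_\theta$. By Rouché's theorem and the implicit function theorem, their only poles in $\Sigma_\theta$ come from simple zeros
$$z_j(\varepsilon)=z_j\big(1+i\beta_j\omega_j\varepsilon+O(\varepsilon^2)\big).$$
These poles are
$$s_j=\varepsilon z_j(\varepsilon)^{1/\delta}=i\omega_j\varepsilon-\frac{\beta_j\omega_j^2}{\delta}\varepsilon^2+O(\varepsilon^3). \tag{9}$$
After increasing $k_0$, we have $\operatorname{Re}s_j\le-c\varepsilon^2$.

Since $\frac d{ds}p(s,ks^\delta)=p_s+\delta zp_z/s$, the residue of $R_k$ at $s_j$ is $\varepsilon(Q_j+O(\varepsilon))$, where
$$Q_j=\frac{i\omega_j\operatorname{adj}(z_jD-A)}{\delta z_j\,p_z(0,z_j)}.$$
Here $Q_j\ne0$, because $\operatorname{tr}(\operatorname{adj}(z_jD-A)D)=p_z(0,z_j)\ne0$. Moving the contour to $\Gamma_\theta$ gives, uniformly for $k\ge k_0$ and $t\ge1$,
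$$S_k(t)=\varepsilon\sum_j(Q_j+O(\varepsilon))e^{s_jt}+O(t^{-1}). \tag{10}$$

*Bounded $k$.* The zeros $(s,k)$ of $p(s,ks^\delta)$ in $\overline{\Sigma_{3\pi/4}}\times[0,k_0]$ form a compact set. By (S) this set avoids $\operatorname{Re}s\ge0$. So the $R_k$ with $k\le k_0$ are uniformly bounded on some $\Sigma_{\theta'}$ with $\theta'>\pi/2$, and $|S_k(t)|\le C(1+t)^{-1}$.

*Upper bounds.* For $k\ge k_0$, (10) gives
$$|S_k(t)|\le C(1+t)^{-1}+C\varepsilon e^{-c\varepsilon^2t}.$$
Consequently
$$\sup_k|S_k(t)|\le C(1+t)^{-1/2},\qquad \sup_k\int_0^\infty|S_k(t)|^2dt<\infty.$$
Both upper bounds in part 4 follow from Plancherel's theorem.

*Lower bound.* Take $\varepsilon=t^{-1/2}+y/t$ with $0\le y\le Y$. By (9) and (10), uniformly in $y$ as $t\to\infty$,
$$\sqrt t\,S_k(t)=P(\sqrt t+y)+o(1),\qquad P(x)=\sum_jQ_je^{-\beta_j\omega_j^2/\delta}e^{i\omega_jx}.$$
The mean of $P(x)e^{-i\omega_1x}$ over any interval of length $Y$ is $Q_1e^{-\beta_1\omega_1^2/\delta}+O(1/Y)$. For a large fixed $Y$, every such interval therefore contains a point where $|P|\ge c>0$. Hence $\|S(t)\|\ge c't^{-1/2}$ for large $t$. ∎

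## 5. Proof of Theorem 3

On the Banach algebras $BUC$ and $H^m$, $m>n/2$, the composition map $G$ is smooth, with derivatives bounded on bounded sets. It satisfies $G(0)=0$ and $G'(0)=0$. By the contraction principle, (1) has a unique local solution, which continues as long as it stays bounded.

### Part 1

*Global existence.* Let $Y_a$ be the space of continuous $u:[0,\infty)\to X$ with finite norm $\sup_t(1+t)^a\|u(t)\|$. The map $G:Y_1\to Y_2$ is $C^2$. Splitting the integral at $t/2$ gives
$$\int_0^t(1+t-\tau)^{-1}(1+\tau)^{-2}d\tau\le C(1+t)^{-1}.$$
So by (5), $g\mapsto S*g$ is bounded from $Y_2$ to $Y_1$. The implicit function theorem applied to (1) gives a $C^2$ solution map $u_0\mapsto u\in Y_1$ near $0$, with $\|u\|_{Y_1}\le C\|u_0\|$.

*Reduction to the linear flow.* Put $g=G(u)$ and
$$\Phi(u_0)=\int_0^\infty g(\tau)\,d\tau,\qquad W(u_0)=u_0+\Phi(u_0).$$
Then
$$u(t)-S(t)W(u_0)=\int_0^{t/2}\big(S(t-\tau)-S(t)\big)g\,d\tau+\int_{t/2}^tS(t-\tau)g\,d\tau-S(t)\int_{t/2}^\infty g\,d\tau.$$
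We have $\|g(\tau)\|\le C\|u_0\|^2(1+\tau)^{-2}$. By (5), $\|S(t-\tau)-S(t)\|\le C\tau t^{-2}$ for $\tau\le t/2$. Therefore
$$\|u(t)-S(t)W(u_0)\|\le C\|u_0\|^2\,t^{-2}\log t\qquad(t\ge2). \tag{11}$$
The right side is $o(t^{\gamma-2})$.

*$W$ neither gains nor loses regularity.* Let $U_yv=v(\cdot+y)$. By uniqueness, $\Phi$ commutes with the isometries $U_y$. It is $C^2$ with $\Phi'(0)=0$. So on a small ball, $\|\Phi''\|\le C$ and $\|\Phi'(v)\|\le C\|v\|$. Taylor's formula at $v$ gives
$$\|\Theta_y\Phi(v)\|=\|\Phi(U_yv)+\Phi(U_{-y}v)-2\Phi(v)\|\le C\|v\|\|\Theta_yv\|+C\|U_yv-v\|^2.$$

To bound the last term we use a Landau-type inequality. For each integer $j\ge1$,
$$U_y^jv-v=j(U_y-1)v+\sum_{i=0}^{j-1}(U_y^i-1)(U_y-1)v.$$
Since $\|(U_y-1)^2v\|=\|\Theta_yv\|$, this gives
$$\|U_yv-v\|\le\frac{2\|v\|}j+\frac{j-1}2\|\Theta_yv\|.$$
Take $j=\lceil2(\|v\|/\|\Theta_yv\|)^{1/2}\rceil$, or let $j\to\infty$ if $\Theta_yv=0$. We obtain
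$$\|U_yv-v\|^2\le4\|v\|\|\Theta_yv\|. \tag{12}$$
Thus $\|\Theta_y\Phi(v)\|\le C\|v\|\|\Theta_yv\|$. For small $u_0$ and all $y$, it follows that
$$\tfrac12\|\Theta_yu_0\|\le\|\Theta_yW(u_0)\|\le\tfrac32\|\Theta_yu_0\|. \tag{13}$$

By (13), $W(u_0)\in B^\alpha$ if and only if $u_0\in B^\alpha$. By (12) and (13), $W(u_0)$ is constant only if $u_0$ is constant. If the derivatives of $u_0$ up to order two lie in $X$, then $y\mapsto U_yW(u_0)=W(U_yu_0)$ is $C^2$, so $W(u_0)\in\operatorname{dom}L$. The three assertions now follow from (11) and Theorem 2.

### Part 2

The pointwise bound $\|S(t)\|\le C(1+t)^{-1/2}$ alone would lose a logarithm against a quadratic nonlinearity. We therefore also use the square-integrability in Theorem 2(4), in the manner of Kato's smoothing estimates. For continuous $u,g:[0,\infty)\to X$ put
$$\|u\|_*=\sup_t(1+t)^{1/2}\|u(t)\|+\|u\|_{L^2(0,\infty;X)},\qquad [g]=\sup_t(1+t)\|g(t)\|+\|g\|_{L^1(0,\infty;X)}.$$

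Theorem 2(4) gives $\|S(\cdot)u_0\|_*\le C\|u_0\|$. By Minkowski's inequality,
$$\|S*g\|_{L^2}\le\int_0^\infty\|S(\cdot)g(\tau)\|_{L^2}\,d\tau\le C[g].$$
Splitting at $t/2$,
$$\|(S*g)(t)\|\le C(1+t)^{-1/2}\|g\|_{L^1}+\frac{C[g]}{1+t}\int_{t/2}^t(1+t-\tau)^{-1/2}d\tau\le C[g](1+t)^{-1/2}.$$
So $\|S*g\|_*\le C[g]$. For $\|u\|_*,\|v\|_*\le1$, the Cauchy–Schwarz inequality gives
$$[G(u)-G(v)]\le C(\|u\|_*+\|v\|_*)\|u-v\|_*.$$
For small $u_0$, the right side of (1) is therefore a contraction on a ball $\|u\|_*\le C'\|u_0\|$.

### Part 3

We adapt the classical instability argument for semigroups [SS]. Let $h(t)$ be the norm of $S(t)$ on real-valued functions, and put $\Lambda=\limsup_{t\to\infty}t^{-1}\log h(t)<\infty$. Some $R_k$ has a pole in $\operatorname{Re}s>0$, so (3) forces $\Lambda>0$. Choose $0<\mu<\Lambda<\nu<2\mu$. Then $h(t)\le Ce^{\nu t}$, while $e^{-\mu t}h(t)$ is locally bounded and unbounded.

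Choose $t_*\in[0,j]$ at which $e^{-\mu t}h(t)$ is at least half its supremum over $[0,j]$. Then
$$h(t)\le2h(t_*)e^{-\mu(t_*-t)}\qquad(0\le t\le t_*),$$
and $h(t_*)\to\infty$ as $j\to\infty$. Choose $v$ with $\|v\|=1$ and $\|S(t_*)v\|\ge h(t_*)/2$. Put $u_0=\eta v/h(t_*)$ with $0<\eta\le1$. Then $\|S(t)u_0\|\le2\eta e^{-\mu(t_*-t)}$ on $[0,t_*]$.

As long as $\|u(\tau)\|\le3\eta e^{-\mu(t_*-\tau)}$ on $[0,t]\subset[0,t_*]$, the integral in (1) has norm at most
$$C\eta^2\int_0^te^{\nu(t-\tau)}e^{-2\mu(t_*-\tau)}d\tau\le C_1\eta^2e^{-2\mu(t_*-t)}.$$
Here $C_1$ does not depend on $j$ or $\eta$. Fix $\eta$ with $C_1\eta\le1/4$. By continuity, the solution exists and satisfies the assumed bound on all of $[0,t_*]$. Hence $\|u(t_*)\|\ge\eta/2-\eta/4=\eta/4$, although $\|u_0\|\to0$ as $j\to\infty$. ∎

## 6. Proof of Theorem 4

Put
$$a=-\operatorname{tr}A>0,\quad J=\det A>0,\quad \sigma=d_1+d_2,\quad d=d_1d_2,\quad b=d_2A_{11}+d_1A_{22}.$$
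Write $\kappa=\kappa(A)=b/(2\sqrt{dJ})$ and $c=\cos\phi=\sin(\pi\gamma/2)$. Then
$$p(s,z)=s^2+as+J+(\sigma s-b)z+dz^2.$$
The zeros of $p(0,\cdot)$ are $z_\pm=\sqrt{J/d}\,\big(\kappa\pm\sqrt{\kappa^2-1}\big)$. They lie outside $\Sigma_\phi$ if $\kappa<c$, on its boundary if $\kappa=c$, and in its interior if $\kappa>c$.

**Step 1: if $\kappa>c$, then (A) is spectrally unstable.** By Rouché's theorem, for small $\varepsilon>0$ the function $p(\varepsilon z^{1/\delta},z)$ has a zero in the interior of $\Sigma_\phi$. Take $s=\varepsilon z^{1/\delta}$ and $k=\varepsilon^{-\delta}$. This is the short-wave instability of [NN1, YR].

**Step 2: a purely imaginary root forces $\kappa>c$.** Suppose $p(i\omega,re^{i\phi})=0$ with $\omega,r>0$. Dividing by $re^{i\phi}$ gives
$$b=dre^{i\phi}+i\sigma\omega+\frac{(J-\omega^2+ia\omega)e^{-i\phi}}r.$$
Write $\omega=w\sin\phi$. The imaginary part gives
$$J=w^2\sin^2\phi+dr^2+\sigma rw+acw.$$
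Inserting this into the real part gives
$$b=c(2dr+\sigma w)+\frac{aw}r>0.$$
Hence $b^2\ge c^2(2dr+\sigma w)^2+4cdaw$. Since $\sigma^2\ge4d$,
$$b^2-4c^2dJ\ \ge\ c^2w^2(\sigma^2-4d\sin^2\phi)+4cdaw(1-c^2)\ >\ 0.$$
Thus $\kappa>c$.

**Step 3: if $\kappa\le c$, then (S) holds.** For every $k\ge0$, the function $p(s,ks^\delta)$ has no zero on the imaginary axis. For $k=0$ or $s=0$, this holds because $A$ is Hurwitz. Otherwise it follows from Step 2 and complex conjugation.

By Section 3, there are also no zeros with $\operatorname{Re}s\ge0$ and $|s|\ge\rho_0$. By Rouché's theorem, the number of zeros in the half-disc $\{\operatorname{Re}s>0,\ |s|<\rho_0\}$ is independent of $k$. It is zero for $k=0$, so (S) holds. If $\kappa<c$, then (A) is therefore strictly stable.

**Step 4: if $\kappa=c$, then (A) is critical.** The zeros $z_\pm=re^{\pm i\phi}$, with $r=\sqrt{J/d}$, are simple. We have $p_s(0,z_+)=a+\sigma z_+$ and $p_z(0,z_+)=2idr\sin\phi$. Hence
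$$\beta_+=\frac{i\,(ae^{-i\phi}/r+\sigma)}{2dr\sin\phi},\qquad \beta_-=\overline{\beta_+},\qquad \operatorname{Re}\beta_\pm=\frac a{2J}>0.$$

The statement on nonlinear stability now follows from Theorem 3. ∎

## 7. Proof of Theorem 5

### Part 1

As $s=\rho e^{i\psi}\to\infty$ in $\Sigma_{3\pi/4}$, we have $\rho^{-\gamma}D^{-1}B(s)-e^{i\gamma\psi}D^{-1}\to0$. So for large $|s|$ in this sector, $q(s,k)\ne0$ for all $k\ge0$. By Lemma 6, the operator
$$\widetilde T(s)=(s-A)^{\gamma-1}(D^{-1}B(s)+L)^{-1}D^{-1}$$
is $O(1/|s|)$ there. Thus $T(t)$ is given by a contour integral as in Section 3, and the analogue of (3) holds.

By Lemma 6, $\widetilde T$ is holomorphic in $\operatorname{Re}s>\lambda$. Given $\lambda'>\lambda$, deform the contour to a long vertical segment on $\operatorname{Re}s=\lambda'$, continued by rays in the directions $e^{\pm2\pi i/3}$. This gives $\|T(t)\|\le Ce^{\lambda't}$ for $t\ge1$.

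Conversely, $T_0(t)=e^{tA}$, and every zero of $q(\cdot,k)$ in $\operatorname{Re}s>a_*$ is a pole of $\widetilde T_k$. So no such bound holds with $\lambda'<\lambda$.

### Part 2

The function $\widetilde T_k$ is meromorphic off the cuts $\mu+(-\infty,0]$, where $\mu$ runs over the eigenvalues of $A$. In a slit neighbourhood of an eigenvalue with $\operatorname{Re}\mu=a_*$, the hypotheses give
$$\widetilde T_k(s)=(s-\mu)^{\gamma-1}\big(\Pi_\mu(B(\mu)+kD)^{-1}+o(1)\big).$$
Hence the poles accumulate at no point of $\operatorname{Re}s\ge a_*$. By part 1, they do not accumulate at infinity in $\Sigma_{3\pi/4}$ either. So there are finitely many in $\operatorname{Re}s\ge a_*$. For small $\eta>0$, the strip $a_*-\eta\le\operatorname{Re}s<a_*$ contains no pole and no eigenvalue of $A$.

Move the vertical segment to $\operatorname{Re}s=a_*-\eta$, with a detour along $\mu+\Gamma_{3\pi/4}$ for each $\mu$ with $\operatorname{Re}\mu=a_*$. The poles crossed give the stated residues. On each detour substitute $s=\mu+\zeta/t$. By dominated convergence and (4), the detour contributes
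$$\frac{t^{-\gamma}e^{\mu t}}{\Gamma(1-\gamma)}\big(\Pi_\mu(B(\mu)+kD)^{-1}+o(1)\big).$$
The rest of the contour contributes $O(e^{(a_*-\eta)t})$.

### Part 3

*The zeros are real.* Let $A_0=A-\frac12(\operatorname{tr}A)I$. Its eigenvalues are $\pm\nu$, with $\nu\ge0$ or $\nu\in i(0,\infty)$. Put $x=s-\frac12\operatorname{tr}A$, so that $\operatorname{Re}s>a_*$ means $\operatorname{Re}x>\operatorname{Re}\nu$. Define
$$P_\pm=(x\pm\nu)^\gamma,\qquad I_\ell=\int_{-1}^1(x+y\nu)^{-\ell}dy,\qquad Q=\frac\gamma2I_{1-\gamma}.$$
Then $Q=(P_+-P_-)/(2\nu)$ if $\nu\neq0$, and $Q=\gamma x^{\gamma-1}$ if $\nu=0$. In both cases
$$B(s)=\frac{P_++P_-}2\,I-QA_0,\qquad \frac Q{P_+P_-}=\frac\gamma2I_{1+\gamma}.$$

By conjugation symmetry, it suffices to exclude zeros with $\operatorname{Im}x>0$. For such $x$, we have $\operatorname{Im}I_\ell<0$ whenever $0<\ell<2$. Indeed, $\operatorname{Im}\zeta^{-\ell}<0$ on the open first quadrant. For real $\nu$, the segment from $x-\nu$ to $x+\nu$ lies in that quadrant. For imaginary $\nu$, the segment is vertical and centred above the real axis, so any part below the axis cancels against its mirror image.

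It follows that $Q\ne0$, and that $1/Q$ and $P_+P_-/Q$ have positive imaginary parts. We claim the same for $V=(P_++P_-)/Q$. For $\nu=0$ we have $V=2x/\gamma$. Otherwise
$$V=2\nu\,\frac{w+1}{w-1},\qquad w=\frac{P_+}{P_-},$$
and there are two cases.

* If $\nu>0$, then $-\pi/2<\arg w<0$. So $\operatorname{Im}V=-4\nu\operatorname{Im}w/|w-1|^2>0$.
* If $\nu\in i(0,\infty)$, then $|w|>1$. So $\operatorname{Im}V=2|\nu|(|w|^2-1)/|w-1|^2>0$.

Expanding the determinant gives
$$\frac{q(s,k)}Q=\frac{P_+P_-}Q+\frac{k(d_1+d_2)}2V+\frac{k^2d_1d_2}Q-k\operatorname{tr}\big(\operatorname{adj}(D)A_0\big).$$
The last term is real, so the right side has positive imaginary part. Hence $q(s,k)\ne0$.

*The threshold.* Let $A$ be Hurwitz. The matrix $B(0)=(-A)^\gamma$ is real, with determinant $(\det A)^\gamma>0$. With $\kappa=\kappa(-B(0))$ we have
$$q(0,k)=d_1d_2k^2-2\kappa\sqrt{d_1d_2\det B(0)}\;k+\det B(0).$$

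If $\kappa>1$, then $q(0,k)<0$ for some $k>0$. Since $q(s,k)\to+\infty$ as $s\to+\infty$, there is a positive zero, and $\lambda>0$.

Now let $\kappa\le1$. The set
$$\mathcal Z=\{(s,k):\ \operatorname{Re}s\ge a_*/2,\ k\ge0,\ q(s,k)=0\}$$
is compact, because $s$ is bounded by part 1 and $k\le|D^{-1}B(s)|$. Let $\mathcal N(k)$ be the number of zeros of $q(\cdot,k)$ in $\operatorname{Re}s>0$, counted with multiplicity. It vanishes for $k=0$ and for large $k$.

Since the zeros are real, the only possible zero on the imaginary axis is $s=0$. By Rouché's theorem, $\mathcal N$ is locally constant wherever $q(0,k)\ne0$. This excludes at most one value of $k\ge0$, so $\mathcal N$ vanishes at all other values. The set $\{\mathcal N>0\}$ is open, so it is empty.

If $\kappa=1$, then $q(0,k)=0$ for one $k>0$, and $\lambda=0$. If $\kappa<1$, the compact set $\mathcal Z$ avoids $\operatorname{Re}s\ge0$, and $\lambda<0$. ∎

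## References

[A+] F. Achleitner, G. Akagi, C. Kuehn, J. M. Melenk, J. D. M. Rademacher, C. Soresina, J. Yang, *Fractional dissipative PDEs*, arXiv:2312.05606.

[ACK] S. Ahmad, S. Cygan, G. Karch, *Tools for stability analysis of fractional reaction diffusion systems*, arXiv:2507.02094.

[AS] B. de Andrade, M. G. de Santana, *Abstract integrodifferential equations and applications*, arXiv:2602.08691.

[BK] O. Brandibur, E. Kaslik, *Stability analysis of multi-term fractional-differential equations with three fractional derivatives*, arXiv:2005.11486.

[DTT] K. Diethelm, H. D. Thai, H. T. Tuan, *Asymptotic behaviour of solutions to non-commensurate fractional-order planar systems*, arXiv:2205.01744.

[HW] B. I. Henry, S. L. Wearne, *Existence of Turing instabilities in a two-species fractional reaction-diffusion system*, SIAM J. Appl. Math. 62 (2002).

[KLT] T. D. Ke, D. Lan, P. T. Tuan, *On stability for semilinear generalized Rayleigh–Stokes equation involving delays*, arXiv:2011.00545.

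[LHW] T. A. M. Langlands, B. I. Henry, S. L. Wearne, *Anomalous subdiffusion with multispecies linear reaction dynamics*, Phys. Rev. E 77 (2008).

[NN1] Y. Nec, A. A. Nepomnyashchy, *Linear stability of fractional reaction-diffusion systems*, Math. Model. Nat. Phenom. 2 (2007).

[NN2] Y. Nec, A. A. Nepomnyashchy, *Turing instability of anomalous reaction–anomalous diffusion systems*, European J. Appl. Math. 19 (2008).

[P] J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.

[SS] J. Shatah, W. Strauss, *Spectral condition for instability*, Contemp. Math. 255 (2000).

[VZ] V. Vergara, R. Zacher, *Stability, instability, and blowup for time fractional and other nonlocal in time semilinear subdiffusion equations*, J. Evol. Equ. 17 (2017).

[YR] J. Yang, J. D. M. Rademacher, *Reaction-subdiffusion systems and memory: spectra, Turing instability and decay estimates*, arXiv:1910.03822. Theorem numbers refer to the arXiv version.
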